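\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Minimum Color Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\tang}[2]{\langle #1\,;\,#2\rangle}
\DeclareMathOperator{\mincol}{mincol}

\title[The minimum number of Fox colors]{The Minimum Number of Fox $p$-Colors of a Knot is $\lfloor\log_2p\rfloor+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A non-trivial Fox $p$-coloring of a knot diagram uses at least $\lfloor\log_2p\rfloor+2$ colors, and for primes $p\le 19$ every $p$-colorable knot is known to have a diagram attaining this bound. We prove that this holds for every odd prime $p$, with one explicit set of colors serving all knots, and we compute the Harary-Kauffman minimum number of colors for every link and every modulus. The method extends to arbitrary quandles, where it turns a presentation of the quandle into a set of colors that suffices for all links.
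\end{abstract}
\maketitle

\tableofcontents

\section{History of the minimum color problem}

In 1999, Frank Harary and Louis H. Kauffman asked how many different colors a non-trivial Fox coloring has to use \cite{HK}. For reduced alternating diagrams with prime determinant they conjectured that no color is ever repeated. Thomas W. Mattman and Pablo Solis proved this \cite{MS}. The generalization to all prime alternating links proposed in \cite{APS} was proved by Bakshi, Guo, Montoya-Vega, Mukherjee, and Przytycki \cite{BGMMP}.

These theorems concern a fixed diagram. The invariant that Harary and Kauffman introduced is the minimum over \emph{all} diagrams: $\mincol_n(L)$ is the least number of colors in a non-trivial Fox $n$-coloring of a diagram of $L$. Takuji Nakamura, Yasutaka Nakanishi, and Shin Satoh proved that $\mincol_p(K)\ge\lfloor\log_2p\rfloor+2$ for every knot $K$ and odd prime $p$, and that some virtual knot attains this bound \cite{NNS1}. The following problem remained open; see \cite{AEL,KL3}.

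\begin{problem*}
Let $p$ be an odd prime and let $K$ be a $p$-colorable knot. Is $\mincol_p(K)$ independent of $K$? Is it equal to $\lfloor\log_2p\rfloor+2$?
\end{problem*}

The answer is trivially yes for $p=3$. It was shown to be yes for $p=5$ \cite{Sat}, $p=7$ \cite{Osh}, $p=11$ \cite{CJZ,NNS2}, $p=13$ \cite{BL,EK}, $p=17$ \cite{AEL}, and $p=19$ \cite{HZ}; see \cite{MO} for the status in 2026. These proofs remove unwanted colors one at a time, by case analyses specific to the prime. For general $p$, Kauffman and Pedro Lopes gave upper bounds for the torus knots $T(2,p)$ \cite{KL1,KL2}. We answer both questions affirmatively for all $p$ and all $K$.

Section \ref{prelim} states the main theorem and Section \ref{proof} proves it. Section \ref{general} extends the argument to arbitrary quandles, computes $\mincol_n(L)$ for all $n$ and $L$, and treats colorings by the homology of the double branched cover. Section \ref{examples} contains examples. Section \ref{odds} deals with virtual knots and Alexander quandles and lists some remaining questions.

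\section{Preliminaries}\label{prelim}

\begin{definition}
Let $A$ be an abelian group and put $a*b=2b-a$. A \textbf{Fox coloring} of a link or tangle diagram by $A$ assigns elements of $A$ to the arcs so that a strand colored $a$ has color $a*b$ after passing under an arc colored $b$. For $A=\Z_n$ we speak of a Fox $n$-coloring. The coloring is \textbf{non-trivial} if it is not constant, and \textbf{effective} if the differences of its colors generate $A$. A diagram is \textbf{$S$-colored} if all its colors lie in the set $S\subset A$.
\end{definition}

For a prime modulus, effective means non-trivial. A Reidemeister move carries a coloring to the unique coloring that agrees with it outside the disk of the move. Colored diagrams related by such moves and planar isotopy are called \textbf{equivalent}.

We write $Col^{red}(D)$ for the abelian group generated by the arcs of $D$, subject to the crossing relations and with one base arc set to zero. For a diagram of a link $L$, this is the first homology $H_1(M_L^{(2)},\Z)$ of the double branched cover. Its order is the determinant $\delta(L)$, where $\delta(L)=0$ means that the group is infinite. Thus $L$ has a non-trivial Fox $n$-coloring exactly when $\gcd(n,\delta(L))>1$.

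\begin{definition}\label{palette}
For $n\ge3$, put $\ell=\lceil\log_2n\rceil$ and $x_i=\lceil n/2^{\ell-i}\rceil$ for $0\le i\le\ell$. The \textbf{binary palette} is
$$S_n=\{0,x_0,x_1,\dots,x_{\ell-1}\}\subset\Z_n.$$
\end{definition}

We have $x_0=1$, $x_1=2$, $x_\ell=n$, and $x_i=\lceil x_{i+1}/2\rceil$. Hence
\begin{equation}\label{chain}
x_{i+1}=2x_i-\eps_i=\eps_i*x_i,\qquad\text{with }\eps_i\in\{0,1\}.
\end{equation}
The $x_i$ increase strictly, so $S_n$ has $\ell+1$ elements. For odd $n$ this number is $\lfloor\log_2n\rfloor+2$.

\begin{theorem}\label{main}
Let $n\ge3$ be odd.
\begin{enumerate}
\item[(a)] Every link diagram with an effective Fox $n$-coloring is equivalent to an $S_n$-colored diagram.
\item[(b)] If the link has non-zero determinant, then the least number of colors among the diagrams equivalent to the given one is $\lfloor\log_2n\rfloor+2$.
\item[(c)] In particular, $\mincol_p(K)=\lfloor\log_2p\rfloor+2$ for every odd prime $p$ and every $p$-colorable knot $K$.
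\end{enumerate}
\end{theorem}

Parts (b) and (c) follow from part (a) and the known lower bound. This bound is due to \cite{NNS1} for knots and prime moduli, and to Kazuhiro Ichihara and Eri Matsudo \cite{IM} for links and cyclic groups. We include a short proof in the generality needed later.

\begin{lemma}\label{lower}
If $Col^{red}(D)$ is finite and $D$ has an effective Fox coloring by $A$ with $k$ colors, then $|A|\le2^{k-1}$.
\end{lemma}

\begin{proof}
Let $H$ be the abelian group with a generator $e_c$ for each color $c$, the generator of the color of the base arc being set to zero, and with a relation $e_a+e_c-2e_b=0$ for each crossing with over-color $b$ and under-colors $a,c$. Then $H$ is a quotient of $Col^{red}(D)$ and maps onto $A$. So its relation matrix has a non-zero minor of size $k-1$, and this minor is divisible by $|A|$. Write each row as $(e_a-e_b)+(e_c-e_b)$. The minor becomes a sum of $2^{k-1}$ minors of incidence matrices of directed graphs, each equal to $0$ or $\pm1$.
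\end{proof}

\begin{remark}\label{generate}
Suppose that $A$ is cyclic or has odd order. Then the colors of an effective coloring generate $A$ under the operation $*$. Indeed, the set they generate is invariant under the translations $x\mapsto(x*a)*b=x+2(b-a)$, and hence under $2A$. If $2A\ne A$, then $2A$ has index two and the colors meet both of its cosets.
\end{remark}

\section{Proof of the minimum color theorem}\label{proof}

The proof of Theorem \ref{main}(a) has two stages. First we allow ourselves to add trivial circles to the link, each marked by a dot. With their help, any diagram can be recolored from $S_n$, essentially because the relations \eqref{chain} present the dihedral group. Then we get rid of the circles by joining them to the link along a six-strand cable, which is able to cross every strand without creating a new color.

Changing colors by pulling one arc over others is the basic move of \cite{Sat,Osh,NNS2}, and births of circles are familiar from the cobordism theory of colored diagrams \cite{FRS}. The dots and the cable are what allow us to use such births while keeping both the link type and the palette.

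Throughout this section $n\ge3$ is odd, $S=S_n$, and $y=x_{\ell-1}=(n+1)/2$. Besides \eqref{chain}, we use the following relations among elements of $S$:
\begin{equation}\label{small}
0*1=2,\qquad 0*y=1,\qquad 1*y=0.
\end{equation}

\begin{definition}
A \textbf{dotted tangle} is a colored tangle diagram with finitely many dots, placed away from the crossings on arcs whose colors lie in $S$. Two dotted tangles are \textbf{similar} if they are related by the following moves.
\begin{enumerate}
\item[(D1)] A planar isotopy, or a Reidemeister move in a disk that contains no dot.
\item[(D2)] The addition or deletion of a circle that bounds an empty disk, has a color in $S$, and carries exactly one dot.
\end{enumerate}
A tangle is \textbf{good} if it is similar to an $S$-colored dotted tangle.
\end{definition}

We will make constant use of two observations. First, goodness can be checked locally. If a tangle contains disjoint disks in which it is good, and all colors outside these disks lie in $S$, then it is good.

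Second, let $\Delta$ be a disk without dots whose boundary is transverse to the diagram, and let $b\in S$. To \textbf{cover} $\Delta$ by $b$ is to lay the circle $\partial\Delta$ over the diagram, give it the color $b$ and one dot, and replace every color $x$ inside $\Delta$ by $x*b$. The result is similar to the original tangle, since the circle can be shrunk across $\Delta$ towards its dot and then deleted.

\begin{definition}
A \textbf{word} is a string $w=r_{b_1}\cdots r_{b_k}$ with $b_j\in S$. It acts on colors by $x\cdot w=(\cdots(x*b_1)*\cdots)*b_k$, and $\overline w$ denotes the reversed word. The tangle $\tang xw$ consists of $k$ vertical strands colored $b_1,\dots,b_k$ and a horizontal strand that enters from the left with color $x$, passes under all of them, and leaves with color $x\cdot w$. The word $w$ is \textbf{transparent} if it fixes every color and $\tang xw$ is good for every $x\in S$.
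\end{definition}

\begin{lemma}\label{rules}
Let $u,v$ be words and let $x\in S$. Let $b\in S$, and in \textup{(ii)} and \textup{(iii)} let $a,c\in S$ satisfy $c=a*b$.
\begin{enumerate}
\item[(i)] If $\tang x{u\,r_br_b\,v}$ is good, then so is $\tang x{uv}$.
\item[(ii)] If $\tang x{u\,r_br_ar_b\,v}$ is good, then so is $\tang x{u\,r_c\,v}$.
\item[(iii)] If $\tang x{u\,r_br_c\,v}$ is good, then so is $\tang x{u\,r_ar_b\,v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from the second tangle. For (i), cover by $b$ a small disk centered on the horizontal strand between $u$ and $v$. For (ii), cover by $b$ a small disk around the crossing with the strand colored $c$. For (iii), push the middle part of the strand colored $a$ to the right, under the strand colored $b$. In each case a thin neighborhood of the horizontal strand is now the first tangle, and all colors outside it lie in $S$.
\end{proof}

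Let $\Gamma$ be the group with generators $r_b$, for $b\in S$, and relations
$$r_b^2=1,\qquad r_br_ar_b=r_c\quad\text{whenever } a,b,c\in S\text{ and }c=a*b.$$
The action of words on $\Z_n$ factors through $\Gamma$.

\begin{lemma}\label{transparent}
Every word that represents the identity of $\Gamma$ is transparent.
\end{lemma}

\begin{proof}
The empty word is transparent, and so is a product of transparent words. Turning a tangle by $180^\circ$ shows that the reverse of a transparent word is transparent.

\medskip
\textbf{Step 1:} \emph{If $w$ fixes every color and $\tang0w$ and $\tang1w$ are good, then $w$ is transparent.}

By \eqref{chain}, it suffices to show that $\tang cw$ is good when $a,b,c\in S$, $c=a*b$, and $\tang aw$ and $\tang bw$ are good. In $\tang cw$, cover by $b$ a small disk on the horizontal strand to the left of all vertical strands. Leaving the dot where it is, stretch the new circle to the right along the horizontal strand, above that strand but below the vertical ones, until it has passed all of them. Three horizontal strands now pass under the vertical strands, entering and leaving with colors $b,a,b$. They have disjoint neighborhoods $\tang bw$, $\tang aw$, $\tang bw$, and all colors outside these lie in $S$.

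\medskip
\textbf{Step 2:} \emph{If $w$ is transparent, then so is $r_bwr_b$ for every $b\in S$.}

Let $S'$ be the set of $b\in S$ for which this holds for all transparent $w$. If $b\in\{1,y\}$ and $\eps\in\{0,1\}$, then $\eps*b\in S$ by \eqref{small}. So $\tang\eps{r_bwr_b}$ is $S$-colored outside its good middle part $\tang{\eps*b}w$. By Step 1, we get $1,y\in S'$. If $a,b\in S'$ and $c=a*b\in S$, then $r_br_ar_b\,w\,r_br_ar_b$ is transparent, and two applications of Lemma \ref{rules}(ii) give $c\in S'$. Thus $0=1*y\in S'$, and $S'=S$ by \eqref{chain}.

\medskip
\textbf{Step 3:} Deleting a subword $r_br_b$ preserves transparency, by Lemma \ref{rules}(i). So does inserting one: if $uv$ is transparent, then $(u\,r_br_b\,\overline u)(uv)$ is transparent by Step 2, and it reduces to $u\,r_br_b\,v$ by deletions. Hence transparency depends only on the element that a word represents in the free product $\langle r_b,\ b\in S\mid r_b^2\rangle$, and the transparent elements form a normal subgroup. If $a,b,c\in S$ and $c=a*b$, then $r_br_br_cr_c$ is transparent, so $r_br_ar_br_c$ is transparent by Lemma \ref{rules}(iii). The normal subgroup therefore contains all defining relators of $\Gamma$.
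\end{proof}

The next lemma says that the binary palette contains enough relations.

\begin{lemma}\label{path}
Let $w$ be a word and suppose that $x$ and $x\cdot w$ lie in $S$. Then there is a word $u$, equal to $w$ in $\Gamma$, such that $\tang xu$ is $S$-colored.
\end{lemma}

\begin{proof}
For $k\in\Z$ put $\rho_k=r_0(r_0r_1)^k\in\Gamma$. Then $\rho_0=r_0$, $\rho_1=r_1$, and $\rho_j\rho_k\rho_j=\rho_{2j-k}$. By \eqref{chain} and induction, $r_{x_i}=\rho_{x_i}$ for $i<\ell$, and the last relation in \eqref{chain} gives $r_0=\rho_n$. So $\Gamma$ is generated by two involutions with $(r_0r_1)^n=1$, and $|\Gamma|\le2n$. Since $n$ is odd, $\Gamma$ maps onto the group of all $2n$ maps $z\mapsto\pm z+k$ of $\Z_n$. It is therefore equal to this group. In particular $\Gamma$ acts transitively, and the stabilizer of $x$ is $\{1,r_x\}$.

Join $a,c\in S$ by an edge if $c=a*b$ for some $b\in S$; this is the palette graph of \cite{NNS1}. It is connected, because \eqref{chain} joins each $x_{i+1}$ to $0$ or $1$, and \eqref{small} joins $0$ to $1$. A path from $x$ to $x\cdot w$ gives a word $u'$ such that $x\cdot u'=x\cdot w$ and $\tang x{u'}$ is $S$-colored. One of the words $u'$ and $r_xu'$ is equal to $w$ in $\Gamma$.
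\end{proof}

We can now complete the first stage.

\begin{proposition}\label{allgood}
Every Fox $n$-colored tangle without dots whose boundary colors lie in $S$ is good.
\end{proposition}

\begin{proof}
Consider first a tangle $\tang xw$ with $x,\,x\cdot w\in S$. Choose $u$ as in Lemma \ref{path}. The word $w\overline u$ is transparent by Lemma \ref{transparent}, so $\tang x{w\overline uu}$ is good. By Lemma \ref{rules}(i), $\tang xw$ is good.

Now take an arbitrary tangle, and add a kink to each closed component. At each crossing, let $z$ be the color of the over-arc and choose a word $r_{b_1}\cdots r_{b_k}$ taking $z$ into $S$. Cover smaller and smaller disks around the crossing by $b_1,\dots,b_k$, in this order. The new circles are pairwise disjoint and have colors in $S$. In the resulting dotted tangle, the over-arc at every crossing has its color in $S$.

Cut each component at all points where it passes over a crossing. Every piece is an interval that begins and ends with a color in $S$ and otherwise only passes under arcs with colors in $S$. If a piece has under-crossings, take its subinterval from just before the first of them to just after the last. These subintervals are embedded and pairwise disjoint, since each crossing has only one under-strand. They carry no dots, since the new circles have no under-crossings. Their thin neighborhoods are therefore disjoint tangles $\tang xw$ of the kind already treated, and all colors outside them lie in $S$.
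\end{proof}

We turn to the second stage. Its building blocks use no dots.

\begin{definition}
A \textbf{band} of color $c$ is a pair of parallel strands colored $c$. The \textbf{cable} consists of three parallel bands, with colors $(1,1,0,0,y,y)$. To \textbf{cap} a band is to end it by joining its two strands, and to cap the cable is to cap each of its bands.

A \textbf{fork} is an $S$-colored tangle with one cable at the bottom and two at the top, which becomes equivalent to a straight cable when either top cable is capped. A \textbf{$c$-converter} is an $S$-colored tangle with a cable at the bottom and a band of color $c$ at the top, which becomes equivalent to a capped cable when the band is capped.
\end{definition}

A strand that passes under a band comes out with its original color. The same is therefore true for the cable.

To construct a fork, take three thin Y-shaped strips whose projections are sideways translates of one another, meeting transversely and only in pairs. Color their edges $1$, $0$, $y$ from left to right. Put them at three different heights, with $y$ highest and $0$ lowest. By \eqref{small} the diagram is $S$-colored. If one of the top cables is capped, then each of its three arms can be retracted at its own height.

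\begin{lemma}\label{cable}
For every $c\in S$ the following hold.
\begin{enumerate}
\item[(a)] The tangle $\tang c{r_1r_1r_0r_0r_yr_y}$, in which the cable passes over a strand colored $c$, is equivalent to an $S$-colored tangle.
\item[(b)] There is a $c$-converter.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\in\{0,1\}$, a converter is obtained by capping the other two bands. For $c=0$, the successive colors of the horizontal strand in (a) are $0,2,0,0,0,1,0$, so there is nothing to do. For $c=1$, push the middle part of the first strand colored $y$ to the left, over the two strands colored $0$. These change color to $1$. The horizontal strand now passes under $1,1,y,1,1,y$, and its colors are $1,1,1,0,2,0,1$.

By \eqref{chain}, it remains to prove the lemma for $c=a*b\in S$, assuming it for $a$ and $b$. Both constructions begin in the same way; see Figure \ref{gadgets}. Fork the cable, attach a $b$-converter to the left branch, and continue its band upwards to a cap. We call this capped band the finger.

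For (a), let the finger pass over the horizontal strand, which then has color $c*b=a$ inside the finger. Lead the right branch of the cable over the edge of the finger into its interior, then over the horizontal strand, and finally out over the cap. The finger lies above the horizontal strand and below the right branch, so it can be retracted. The converter and the fork then disappear, and we are left with the original tangle. The only colors outside $S$ occur at three places, where the cable passes over strands colored $b$, $a$, $b$. These are removed by part (a) for $a$ and $b$.

For (b), again lead the right branch over the edge of the finger into its interior, using part (a) for $b$. Attach an $a$-converter there, and let its band leave by passing \emph{under} the cap. The band comes out with color $a*b=c$. If it is capped, then first the right branch and then the finger can be retracted, leaving a capped cable.
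\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,
 ov/.style={preaction={draw=white,line width=5pt}},
 cab/.style={preaction={draw=white,line width=8pt},draw=gray,line width=3.5pt,rounded corners}]
\draw (-2.4,1.9)--(2.0,1.9);
\draw[ov] (-0.6,0)--(-1.3,0.5)--(-1.3,2.3) arc (180:0:0.9)--(0.5,0.5)--(-0.2,0);
\draw[cab] (0.6,-1.5)--(0.6,-0.9)--(1.3,-0.4)--(1.3,1.0)--(-0.4,1.0)--(-0.4,3.9);
\draw[gray,line width=3.5pt] (0.6,-1.0)--(-0.4,-0.5);
\node[draw,fill=white] at (-0.4,-0.25) {$b$};
\node at (-2.0,2.15) {$c$}; \node at (1.5,2.15) {$c$};
\node at (-0.9,2.15) {$a$}; \node at (-1.55,1.0) {$b$};
\begin{scope}[xshift=7cm]
\draw (-0.55,1.9)--(-0.55,3.9); \draw (-0.25,1.9)--(-0.25,3.9);
\draw[ov] (-0.6,0)--(-1.3,0.5)--(-1.3,2.3) arc (180:0:0.9)--(0.5,0.5)--(-0.2,0);
\draw[cab] (0.6,-1.5)--(0.6,-0.9)--(1.3,-0.4)--(1.3,1.0)--(-0.4,1.0)--(-0.4,1.7);
\draw[gray,line width=3.5pt] (0.6,-1.0)--(-0.4,-0.5);
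\node[draw,fill=white] at (-0.4,-0.25) {$b$};
\node[draw,fill=white] at (-0.4,1.8) {$a$};
\node at (-0.8,2.55) {$a$}; \node at (-0.8,3.7) {$c$}; \node at (-1.55,1.0) {$b$};
\end{scope}
\end{tikzpicture}
\caption{Crossing a strand of color $c=a*b$ (on the left) and a $c$-converter (on the right). Thick lines are cables and boxes are converters.}\label{gadgets}
\end{figure}

Suppose now that a colored link diagram $D\subset S^2$ meets a small disk in a capped cable. Let $T$ be the tangle in the complementary disk, and let $T'$ be any dotted tangle with the same boundary. We define a \textbf{closure} of $T'$ as follows.

Choose an embedded tree in $S^2$ which has its root at the end of the cable, has the dots of $T'$ as its other leaves, has trivalent inner vertices, and is in general position with respect to the diagram. Remove the three caps and continue the cable along the tree, \emph{above} $T'$, with a fork at each inner vertex. Just before a dot of color $c$, insert a $c$-converter. Then cut the strand at the dot, erase the dot, and join the two loose ends to the band. The result is a colored link diagram without dots. If $T'$ has no dots, we simply keep the caps, so the closure of $T$ is $D$.

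\begin{proposition}\label{closure}
If $T'$ is similar to $T$, then every closure of $T'$ is equivalent to $D$.
\end{proposition}

\begin{proof}
The property that all closures are equivalent to $D$ holds for $T$. We show that each move preserves it. Since the cable lies above the tangle and does not change the colors of the strands that pass under it, an isotopy of the tree that is fixed near the root and the dots does not change the equivalence class of a closure.

A planar isotopy of the tangle carries the tree along. For a Reidemeister move in a disk without dots, first push the tree off that disk. The move then becomes a Reidemeister move between closures of the two tangles.

Finally, let $T''$ be obtained from $T'$ by adding a dotted circle as in (D2). In any closure of $T''$, this circle bounds a disk lying below the cable and disjoint from $T'$. Shrinking the circle across this disk turns the band attached to it into a capped band. The converter and its branch of the cable can then be retracted, giving a closure of $T'$. Conversely, every closure of $T'$ arises in this way up to equivalence: push the tree off the disk of the new circle, and add a branch leading to the new dot. This is possible because a tree does not separate the sphere.
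\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a diagram with an effective Fox $n$-coloring. If the colors $a$ and $b$ occur, then we can make $a*b$ occur as well, without losing any color, by pulling a capped band from an arc colored $b$ over the diagram and across an arc colored $a$. By Remark \ref{generate}, we may therefore assume that the colors $1$, $0$, and $y$ occur. Pulling capped bands of these three colors over the diagram to a common place, we obtain an equivalent diagram $D$ that meets a small disk in a capped cable.

The complementary tangle $T$ has its boundary colors in $S$. By Proposition \ref{allgood}, it is similar to an $S$-colored dotted tangle $T'$. Choose a closure of $T'$ whose forks and converters are so small that they do not meet $T'$. By Proposition \ref{closure}, it is equivalent to $D$. Colors outside $S$ occur in it only where the cable passes over a strand of $T'$, and Lemma \ref{cable}(a) removes them. This proves (a). Parts (b) and (c) now follow from Lemma \ref{lower}.
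\end{proof}

\section{Other quandles and non-prime moduli}\label{general}

The proof used little about $\Z_n$ beyond a presentation. Let $(X,*)$ be any quandle \cite{Joy}, and let diagrams now be oriented. We write $x\cdot r_b=x*b$, and $r_b^{-1}$ for the inverse map. A strand passing under an arc colored $b$ is acted on by $r_b$ or $r_b^{-1}$, according to the side from which it arrives.

\begin{definition}
For $S\subset X$, let $Q(S)$ be the quandle with generators $[s]$, for $s\in S$, and relations $[a]*[b]=[c]$ whenever $a,b,c\in S$ and $a*b=c$. We say that $S$ \textbf{presents} $X$ if the natural map $Q(S)\to X$ is an isomorphism. A finite subset $B\subset S$ is a \textbf{base} of $S$ if
\begin{enumerate}
\item[(B1)] $a\cdot r_b^{\pm1}\in S$ for all $a,b\in B$, and
\item[(B2)] every element of $S$ can be reached from $B$, without leaving $S$, by repeatedly forming $a\cdot r_b^{\pm1}$ from elements $a,b$ already reached.
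\end{enumerate}
\end{definition}

\begin{theorem}\label{quandle}
Suppose that $S$ presents $X$ and has a base. Then every $X$-colored link diagram whose colors generate $X$ is equivalent to an $S$-colored diagram.
\end{theorem}

\begin{proof}
We follow Section \ref{proof}, with (B2) in place of \eqref{chain}. Words are now formed from the letters $r_b^{\pm1}$, the sign recording the direction of the vertical strand, and $\overline w$ is the inverse word. We call $\tang xw$ good if it is so for both directions of the horizontal strand. A dotted circle may have either orientation, so covering by $b$ applies whichever of $r_b^{\pm1}$ we wish. The group $\Gamma$ has the relations $r_b^{-1}r_ar_b=r_c$, for $a,b,c\in S$ with $c=a*b$, and no others.

The three moves of Lemma \ref{rules} now let us delete a subword $r_b^{\pm1}r_b^{\mp1}$, replace $r_b^{-e}r_a^{\pm1}r_b^{e}$ by $r_c^{\pm1}$ when $c=a\cdot r_b^{e}$ and $e=\pm1$, and replace $r_br_c$ by $r_ar_b$ when $c=a*b$. In Lemma \ref{transparent}, use $B$ in place of both $\{0,1\}$ and $\{1,y\}$, condition (B1) in place of \eqref{small}, and the free group in place of the free product. The proof is otherwise unchanged.

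Lemma \ref{path} needs a different proof. Let $Y$ be the quotient of $S\times\Gamma$ by the equivalence relation generated by
$$(a,r_bg)\sim(a*b,g),\qquad\text{for } a,\ b,\ a*b\in S.$$
The element $h^{-1}r_bh$ depends only on the class of $(b,h)$, and $(a,g)*(b,h)=(a,\,gh^{-1}r_bh)$ makes $Y$ a quandle. The elements $(s,1)$ satisfy the defining relations of $Q(S)=X$, so $s\mapsto(s,1)$ extends to a homomorphism $X\to Y$. If $x,x'\in S$ and $x\cdot w=x'$, it follows that $(x,w)\sim(x',1)$. Each step in a chain of elementary equivalences has the form $(a,g)\mapsto(a\cdot r_b^{e},\,r_b^{-e}g)$, with first coordinates in $S$. The letters $r_b^e$ of a chain from $(x,w)$ to $(x',1)$ spell the required word $u$. Proposition \ref{allgood} follows as before, because $S$ generates $X$ and so every color is taken into $S$ by some word.

For the second stage, the two strands of a band are oppositely oriented. The cable has one band for each element of $B$, and the fork is built with the strips at distinct heights, in any order. By (B1), the fork is $S$-colored, and so is the passage of the cable over a strand with color in $B$. This starts the induction in Lemma \ref{cable}. A half twist in the top band of a converter creates no new color and can be undone when the band is capped. Hence converters exist for both orientations of the band. This lets us orient each finger so that it has the required effect, and attach each band to a dotted strand compatibly with the orientations. The induction step of Lemma \ref{cable}, Proposition \ref{closure}, and the final argument now apply as written.
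\end{proof}

Consequently, the minimum number of colors is an algebraic quantity, up to squaring. Regard a coloring as a homomorphism $f\colon Q(L)\to X$ from the fundamental quandle of $L$. Let $\kappa(f)$ be the least $k$ such that $f$ factors through a quotient of $Q(L)$ that has a presentation with $k$ generators and only relations of the form $a*b=c$ between generators.

\begin{corollary}
The least number of colors among the diagrams of $f$ lies between $\kappa(f)$ and $2\kappa(f)^2$.
\end{corollary}

\begin{proof}
If a diagram has color set $S$, then $f$ factors through a surjection $Q(L)\to Q(S)$. Conversely, let $Q$ be a quotient as above, with generating set $B$ of size $\kappa(f)$. The set $\{a\cdot r_b^{\pm1}: a,b\in B\}$ presents $Q$ and has base $B$. Apply Theorem \ref{quandle} to $Q$, and map the colors to $X$.
\end{proof}

We return to Fox colorings.

\begin{proposition}\label{even}
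For even $n\ge4$, every effective Fox $n$-coloring is equivalent to one with colors in $S_n\cup\{-1\}$. Every effective Fox coloring by $\Z$ is equivalent to one with colors in $\{-1,0,1,2\}$.
\end{proposition}

\begin{proof}
In both cases $\{0,1\}$ is a base of the given set $S$. On $Q(S)$, the automorphisms $r_0^2$ and $r_1^2$ fix the generators $[0]$ and $[1]$, so they are trivial. Thus $Q(S)$ is a quotient of the free involutory quandle on two generators, which is $(\Z,*)$ \cite{Joy}. This shows that $\{-1,0,1,2\}$ presents $\Z$.

For even $n$, write $k\mapsto q_k$ for the quotient map. By \eqref{chain}, $[n/2]=q_{n/2}$. The relations $[0]*[n/2]=[0]$ and $[1]*[n/2]=[-1]$ give $q_n=q_0$ and $q_{n-1}=q_{-1}$. Applying powers of $r_0r_1$, we get $q_{k+n}=q_k$ for all $k$. So $S$ presents $\Z_n$. Now use Remark \ref{generate} and Theorem \ref{quandle}.
\end{proof}

That four colors suffice for $\Z$-colorable links was first proved in \cite{ZJD,Mat}. We can now compute the invariant of Harary and Kauffman in all cases. The reduction to prime moduli goes back to \cite{LM}.

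\begin{theorem}\label{alllinks}
Suppose that $L$ has a non-trivial Fox $n$-coloring, and let $p$ be the least prime dividing both $n$ and $\delta(L)$. Then
$$\mincol_n(L)=\begin{cases}
\lceil\log_2p\rceil+1&\text{if }\delta(L)\ne0,\\
\min(p,4)&\text{if }\delta(L)=0\text{ and $L$ is non-split},\\
2&\text{if $L$ is split.}
\end{cases}$$
\end{theorem}

\begin{proof}
Translate a non-trivial $n$-coloring so that $0$ is a color, and map the subgroup generated by the colors onto a group of prime order $q$. This gives a non-trivial $q$-coloring with no more colors, and $q$ divides $n$ and $\delta(L)$. Conversely, $\Z_p$ embeds in $\Z_n$. Since the stated values do not decrease with $p$, we may assume that $n=p$. The cases $p=2$ and $L$ split are clear, and the case $\delta(L)\ne0$ is Theorem \ref{main}.

Let $p$ be odd and let $L$ be non-split with $\delta(L)=0$. Then $L$ has an effective coloring by $\Z$, and reducing Proposition \ref{even} modulo $p$ gives the upper bound. Since $L$ is non-split, any non-trivial coloring has a crossing with three distinct colors, which after an affine change are $0,1,2$. If $p\ge5$ and no other color occurs, then a strand colored $1$ can pass under neither $0$ nor $2$. The components colored $1$ then lie above all the others, so $L$ is split, a contradiction.
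\end{proof}

The generalized Kauffman-Harary theorem \cite{BGMMP} says that the arcs of a reduced alternating diagram of a prime knot represent as many elements of $H_1(M_K^{(2)},\Z)$ as they possibly can. The next theorem shows how few they can represent in other diagrams.

We use the following device. Let $B$ be a base of $S$, and let $w$ be a word in $S$ that acts trivially on $X$. To \textbf{impose} $w$ is to add to $S$ all colors of the tangles $\tang bw$, for $b\in B$. Afterwards $B$ is still a base. Moreover $w$ fixes the generators $[b]$ of $Q(S)$, so it acts trivially on $Q(S)$.

\begin{theorem}\label{homology}
Let $K$ be a knot with $H_1(M_K^{(2)},\Z)=\Z_{n_1}\oplus\cdots\oplus\Z_{n_s}$, where $s\ge1$ and all $n_j>1$. Let $\mu(K)$ be the least number of elements of this group represented by the arcs of a diagram of $K$. Then
$$1+\log_2\delta(K)\le\mu(K)\le4s^3+\log_2\delta(K).$$
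If $s=1$, then $\mu(K)=\lfloor\log_2\delta(K)\rfloor+2$.
\end{theorem}

\begin{proof}
The lower bound is Lemma \ref{lower}, and the last claim is Theorem \ref{main}. Denote the group by $A$ and the generators of its summands by $e_1,\dots,e_s$. All $n_j$ are odd. Put $B=\{0,e_1,\dots,e_s\}$. Form the union of $B*B$ and the sets $S_{n_j}e_j$, and impose the words $(r_0r_{e_i}r_{e_j})^2$ for $i<j$. The resulting set $S$ has base $B$, and
$$|S|\le(s+1)^2+\sum_j\lfloor\log_2n_j\rfloor+5(s+1)\binom s2\le4s^3+\log_2\delta(K).$$
On $Q(S)$, each $r_b$ with $b\in B$ is an involution, and the imposed words say that the automorphisms $\tau_j=r_0r_{e_j}$ commute. The computation in Lemma \ref{path} gives $\tau_j^{n_j}=1$, and by \eqref{small} each $[e_j]$ lies in the orbit of $[0]$. Since $r_0$ fixes $[0]$ and inverts each $\tau_j$, every element of $Q(S)$ has the form $[0]\cdot\tau_1^{k_1}\cdots\tau_s^{k_s}$. Hence $|Q(S)|\le|A|$, so $S$ presents $A$. Apply Remark \ref{generate} and Theorem \ref{quandle}.
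\end{proof}

\section{Examples of binary palettes}\label{examples}

\begin{example}
The binary palettes of the first odd primes are as follows.
$$\begin{array}{r|l@{\qquad\qquad}r|l}
p&S_p&p&S_p\\ \hline
3&0,1,2&17&0,1,2,3,5,9\\
5&0,1,2,3&19&0,1,2,3,5,10\\
7&0,1,2,4&23&0,1,2,3,6,12\\
11&0,1,2,3,6&29&0,1,2,4,8,15\\
13&0,1,2,4,7&31&0,1,2,4,8,16
\end{array}$$
The set $S_5$ is a translate of the one in \cite{Sat}, and $S_7$ is the one in \cite{Osh}. By \cite{GJKLZ}, up to affine maps, $S_{11}$ is one of the only two possible sets of five colors modulo $11$, and $S_{13}$ is the only one modulo $13$. The first new cases of Theorem \ref{main} say that six colors suffice for every knot that is colorable modulo $23$, $29$, or $31$.
\end{example}

\begin{example}
The pretzel knot $P(11,7,5,2)$ considered in \cite{APS} has prime determinant $719$. Every non-trivial $719$-coloring of its standard alternating diagram uses $25$ colors. By Theorem \ref{main}, the knot has a diagram colored by the eleven colors
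$$0,\ 1,\ 2,\ 3,\ 6,\ 12,\ 23,\ 45,\ 90,\ 180,\ 360,$$
and none with ten. By \cite{JKL}, every number between $\mincol_p$ and $p$ is attained. So the possible numbers of colors for this knot are exactly $11,12,\dots,719$.
\end{example}

\begin{example}
The knot $7_7$ has $H_1(M^{(2)}_{7_7},\Z)=\Z_{21}$, and the arcs of its reduced alternating diagram represent seven different elements \cite{BGMMP}. Since $S_{21}=\{0,1,2,3,6,11\}$, we have $\mu(7_7)=6$. If colorings are only required to be non-trivial, then Theorem \ref{alllinks} gives $\mincol_{21}(7_7)=3$.
\end{example}

\begin{example}
Theorem \ref{main}(a) fails for $n=4$, so the color $-1$ in Proposition \ref{even} cannot always be dropped. With colors from $S_4=\{0,1,2\}$, a strand colored $1$ can pass under neither $0$ nor $2$. An effective $S_4$-coloring therefore exists only on split links.
\end{example}

\section{Odds and ends}\label{odds}

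\subsection{Virtual knots}
A virtual knot is represented by diagrams on closed connected oriented surfaces, and such a diagram gives a virtual diagram with the same arcs and the same crossing relations \cite{CKS}.

\begin{theorem}
Theorem \ref{main}(a) holds for diagrams on any closed connected oriented surface. For every odd prime $p$ and every $p$-colorable virtual knot $K$, we have $\mincol_p(K)=\lfloor\log_2p\rfloor+2$.
\end{theorem}

\begin{proof}
All moves in Section \ref{proof} take place in disks. The only global facts used are that the surface is connected and that a tree does not separate it. For a diagram with one component, the crossing relations modulo $2$ identify all arcs. So $Col^{red}(D)$ is finite, and Lemma \ref{lower} applies.
\end{proof}

\subsection{Linear Alexander quandles}
Let $m\ne0,1$ be an integer and put $M=\max(|m|,|m-1|)$. For an odd prime $p$ not dividing $m(m-1)$, let $\mincol_{p,m}$ be the minimum number of colors for the quandle $\Z_p$ with $a*b=ma+(1-m)b$. Kauffman and Lopes proved that $\mincol_{p,m}(K)\ge\lfloor\log_Mp\rfloor+2$ for every colorable knot $K$ whose Alexander polynomial does not vanish at $m$ \cite{KL3}. Their bound is sharp for every such knot, up to an additive constant.

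\begin{theorem}
There is a constant $C(m)$ such that $\mincol_{p,m}(L)\le\log_Mp+C(m)$ for every such $p$ and every link $L$ with a non-trivial coloring by this quandle.
\end{theorem}

\begin{proof}
Put $u=1-m$. The word $r_a^{-1}r_b$ acts as translation by $u(b-a)$, so any two distinct colors generate $\Z_p$. By Theorem \ref{quandle}, it suffices to find a set $S$ of the stated size that presents $\Z_p$ and has base $B=\{0,1\}$.

Let $\tau=r_0^{-1}r_1$ and $a_k=0\cdot\tau^k=uk$. Start with the colors required by (B1), impose $r_0^{-1}\tau r_0\tau^{-m}$, and add the colors of $\tang0{\tau^k}$ for $|k|\le2M+1$. In $Q(S)$, for this $S$ and its later enlargements, put $\alpha_k=[0]\cdot\tau^k$. The imposed word gives
\begin{equation}\label{alpha}
r_{\alpha_k}=\tau^{-k}r_0\tau^k=r_0\tau^{uk},\qquad\alpha_j*\alpha_k=\alpha_{mj+uk}.
\end{equation}

Write $p=u^2q+t$ with $0\le t<u^2$. Every integer $k$ can be written as $mk'+ue$ (if $M=|m|$) or as $me+uk'$ (if $M=|u|$), where $0\le e<M$ and $|k'|\le|k|/M+M$. Starting from $k=q$ and passing from $k$ to $k'$ at most $\lceil\log_Mp\rceil$ times, we reach an integer of absolute value at most $2M+1$. Add to $S$ the colors $a_k$ along this sequence. Each equals $a_{k'}*a_e$ or $a_e*a_{k'}$. So $B$ is still a base, and $[a_q]=\alpha_q$ by \eqref{alpha}. The word $\omega=r_0^{-1}r_{a_q}$ therefore acts on $Q(S)$ as $\tau^{uq}$.

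Impose $\omega^u\tau^t$, so that $\tau^p$ acts trivially on $Q(S)$. Finally choose $1\le j\le|u|$ with $jt\equiv1\pmod u$, put $h=(jt-1)/u$, and add the colors of $\tang1{\omega^j\tau^h}$. This strand leaves with color $1+ju^2q+uh=jp=0$, so $[1]$ lies in the orbit of $[0]$. Since $r_0$ fixes $[0]$ and normalizes the finite group $\langle\tau\rangle$, the quandle $Q(S)$ consists of the at most $p$ elements $\alpha_k$. Hence $S$ presents $\Z_p$. Apart from the sequence of colors $a_k$, the number of colors added is bounded in terms of $m$.
\end{proof}

\subsection{Future directions}
For effective colorings with an even modulus $n$ and non-zero determinant, Lemma \ref{lower} and Proposition \ref{even} leave two possible values for the minimum, $\lceil\log_2n\rceil+1$ and $\lceil\log_2n\rceil+2$. We have not determined which occurs in general. We also do not know whether $\mu(K)$ in Theorem \ref{homology} depends only on the group $H_1(M_K^{(2)},\Z)$ when this group is not cyclic.

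Our diagrams have very many crossings, and it would be interesting to know how many are needed to attain the minimum number of colors. Finally, the analogous problems for region colorings \cite{MO} and for knotted surfaces in four-space are not covered by our argument.

\end{document}
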